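\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dem}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fdem}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{A short proof of the existence of monostable fronts\\
for non-local anisotropic dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the problem
$$
J\star u-u-cu'+f(u)=0\quad\text{in }\R,\qquad u(-\infty)=0,\quad u(+\infty)=1,
$$
where $J$ is a probability density and $f$ is monostable. A theorem of Coville,
D\'avila and Mart\'inez says that if there is one supersolution, monotone or not,
then the speeds of the monotone solutions form a closed half-line. We give a short
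self-contained proof, which uses one monotone iteration and one application of
Helly's theorem.

\medskip\noindent
{\it Key words:} nonlocal dispersal, travelling waves, minimal speed, monotone
iteration
\end{abstract}

\section{Introduction and main results}

A population whose members move by jumps is often modelled by
\begin{equation}\label{evol}
\partial_t U=\mathcal J\star U-U+f(U)\quad\text{in }\R^n\times\R^+,
\end{equation}
where $\mathcal J$ is the density of the jumps and $f$ is the growth rate. The
search for planar fronts $U=u(x\cdot e+ct)$ leads to
\begin{align}
&J\star u-u-cu'+f(u)=0\quad\text{in }\R,\label{tw}\\
&u(-\infty)=0,\qquad u(+\infty)=1,\label{bc}
\end{align}
with $J$ the marginal of $\mathcal J$ in the direction $e$. Our standing
assumptions are
\begin{align}
&J\in L^1(\R),\quad J\ge0,\quad \int_\R J=1,\tag{j1}\label{j1}\\
&f\in C(\R)\text{ is Lipschitz on }[0,1],\quad f(0)=f(1)=0,\quad
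f>0\text{ in }(0,1).\tag{f1}\label{f1}
\end{align}

By a \emph{travelling wave} with speed $c$ we mean a non-decreasing function $u$,
of class $C^1$ if $c\ne0$, which satisfies \eqref{bc} and satisfies \eqref{tw} at
every point. Allowing non-decreasing solutions in the sense of distributions would
add no new speeds. If $c\ne0$, such a solution has a bounded derivative, so it is
continuous and then $C^1$. If $c=0$, its right-continuous version satisfies
\eqref{tw} everywhere.

For nonlinearities with $f(s)\le f'(0)s$, the theory goes back to Schumacher
\cite{Sch} and, in discrete time, to Weinberger \cite{W}. Coville and Dupaigne
\cite{CD} treated general monostable $f$ and even kernels under Mollison's
condition
\begin{equation}\tag{j2}\label{j2}
\int_\R J(-z)e^{\lambda z}\,dz<\infty\quad\text{for some }\lambda>0.
\end{equation}
Coville, D\'avila and Mart\'inez \cite{CDM} removed the symmetry and replaced
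\eqref{j2} by the existence of a \emph{supersolution}. This is a pair
$(w,\kappa)$, with $\kappa\in\R$ and $w:\R\to[0,\infty)$ continuous, such that
\begin{equation}\label{super}
\begin{aligned}
&J\star w-w-\kappa w'+f(w)\le0\quad\text{in }\R,\\
&\liminf_{x\to+\infty}w(x)\ge1,\qquad w(x_0)<1\ \text{ for some }x_0\in\R.
\end{aligned}
\end{equation}
The inequality may be read pointwise or in the sense of distributions, and $w$
need not be monotone or bounded. We give a new proof of their main theorem.

\begin{theorem}\label{main}
{\rm\cite[Theorem 1.3]{CDM}}
Assume \eqref{j1} and \eqref{f1}, and let $(w,\kappa)$ be a supersolution. Then
there is a real number $c^*\le\kappa$ such that \eqref{tw}--\eqref{bc} has a
travelling wave with speed $c$ if and only if $c\ge c^*$.
\end{theorem}

The next two statements, Corollary 1.4 and Theorem 1.5 in \cite{CDM}, follow at
once.

\begin{corollary}\label{iff}
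Under \eqref{j1} and \eqref{f1}, a travelling wave of minimal speed exists if and
only if a supersolution exists.
\end{corollary}

\begin{theorem}\label{mol}
Under \eqref{j1}, \eqref{j2} and \eqref{f1}, the speeds of the travelling waves
form a half-line $[c^*,\infty)$, and
\begin{equation}\label{upper}
c^*\le\frac1\lambda\left(\int_\R J(-z)e^{\lambda z}\,dz-1
+\sup_{0<s\le1}\frac{f(s)}{s}\right).
\end{equation}
\end{theorem}

In \cite{CDM} it is also assumed that $J$ is continuous with finite first moment,
that $f\in C^1$ with $f'(1)<0$, and that $f\le0$ outside $[0,1]$. We need none of
this. The condition $w\ge0$ is tacit there: the statement lists only
$w(-\infty)\ge0$, and supersolutions are treated as positive in
\cite[Remark 6.2]{CDM}. Section~\ref{sign} shows that the theorem is false without
this condition. The results of \cite{CDM} on decay rates and uniqueness are not
discussed here.

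\medskip

Let us recall the earlier proofs. The one in \cite{CDM} starts from the existence
and comparison theory for ignition fronts. It then passes through bounded
intervals, half-lines, a vanishing viscosity and truncated kernels.

The simplest proof we know of, and the closest to ours, is Yagisita's
\cite{Y1,Y2}; see also \cite{FZ} for a general theory and \cite{BC} for singular
kernels. He applies Weinberger's recursion with an obstacle \cite{W} to the flow
of \eqref{evol}, and lets the obstacle vanish as in Li, Weinberger and Lewis
\cite{LWL}. This requires the flow in $L^\infty$, a comparison principle for it,
and its continuity under local uniform and then almost everywhere convergence.
Non-monotone profiles must first be replaced by monotone ones. There are three
separate compactness arguments: one removes the obstacle, one reaches the minimal
speed, and one sends the time step to zero.

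We keep the recursion, and Step 1 in Section~\ref{construction} follows
\cite[Proposition 2]{Y1}. But we apply it to an explicit operator $T_c$, given by
one formula for positive, negative and zero speeds, whose fixed points already
solve \eqref{tw}. The evolution problem and the time step then disappear, and the
properties of $T_c$ that we need can be read off the formula. A single limit
removes the obstacle and reaches the minimal speed.

Integral forms of the wave equation are themselves standard \cite{WZ}. Chen and
Guo \cite{CG} used one to obtain lattice waves from a supersolution, and Du, Li
and Zhou \cite{DLZ} iterate one on a half-line with small boundary data. They have
also been combined with the recursive method for cooperative systems
\cite{Li,HKLL}. Our contribution is the short route to the whole of
Theorem~\ref{main}. Beyond dominated convergence it relies only on Helly's
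theorem: \emph{every sequence of non-decreasing functions $\R\to[0,1]$ has a
subsequence that converges at every point.}

\medskip

Section~\ref{fixed} introduces $T_c$, and Section~\ref{construction} constructs
the waves. The results above are deduced in Section~\ref{speed}.
Section~\ref{sign}, which the proofs do not use, concerns the sign of $w$.

\section{Reduction to a fixed point problem}\label{fixed}

Let $X$ be the set of Borel functions $\R\to[0,1]$, and let $M-1$ be a Lipschitz
constant for $f$ on $[0,1]$. For $v\in X$ and $c\in\R$ put
\begin{equation}\label{T}
G[v]=J\star v+(M-1)v+f(v),\qquad
T_cv(x)=\int_0^\infty e^{-Mt}\,G[v](x-ct)\,dt .
\end{equation}
Equation \eqref{tw} reads $Mu+cu'=G[u]$. By the choice of $M$, the map $G$
preserves order. Hence $0\le G[v]\le M$, and $T_c$ maps $X$ into itself. We call
$v\in X$ a \emph{barrier} for the speed $c$ if
$$
T_cv\le v,\qquad v(+\infty)=1,\qquad v\not\equiv1 .
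$$
The purpose of this section is to prove the following.

\begin{proposition}\label{reduction}
a) A non-decreasing function $u$ satisfying \eqref{bc} is a travelling wave with
speed $c$ if and only if $T_cu=u$.

b) If $(w,\kappa)$ is a supersolution, then $\bar w=\min\{w,1\}$ is a barrier for
the speed $\kappa$.
\end{proposition}

We also record the properties of $T_c$ that will be needed.

\begin{lemma}\label{props}
Let $v,v_k\in X$.
\begin{itemize}
\item[(i)] $T_c$ preserves order and commutes with translations. In particular it
maps non-decreasing functions to non-decreasing functions.
\item[(ii)] If $v_k\to v$ pointwise, then $T_cv_k\to T_cv$ pointwise.
\item[(iii)] If $v$ is non-decreasing and $c\le c'$, then $T_{c'}v\le T_cv$.
\item[(iv)] If $v$ is non-decreasing and $T_cv\le v$, then
$v(\pm\infty)\in\{0,1\}$.
\end{itemize}
\end{lemma}

\dem{Proof.} Items (i) and (iii) are clear from \eqref{T}, and (ii) is dominated
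convergence. In (iv), the translates $v(\cdot\pm k)$ converge to the constant
$\ell=v(\pm\infty)$. By (i) and (ii), $\ell\ge T_c\ell=\ell+f(\ell)/M$, so
$\ell\in\{0,1\}$ by \eqref{f1}. \fdem

\dem{Proof of Proposition~\ref{reduction}.}
a) For $c=0$ this holds because $T_0u=G[u]/M$. Let $c\ne0$. If $u$ is a travelling
wave, integrating
$$
\frac{d}{dt}\left(e^{-Mt}u(x-ct)\right)=-e^{-Mt}G[u](x-ct)
$$
over $(0,\infty)$ gives $u=T_cu$. Conversely, $u=T_cu$ means that
$$
u(x)=\frac1c\int_{\mp\infty}^x e^{-M(x-y)/c}\,G[u](y)\,dy,
$$
with the upper sign if $c>0$. So $u$ is continuous, and hence so is $G[u]$. The
formula then shows that $u\in C^1$ and $Mu+cu'=G[u]$.

b) We only have to check that $T_\kappa\bar w(x)\le w(x)$ when $w(x)<1$. The
function $g=G[\bar w]$ is continuous. Since $J\star\bar w\le J\star w$,
inequality \eqref{super} gives
$$
Mw+\kappa w'\ge g\quad\text{in the open set }\{w<1\}.
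$$
If $\kappa=0$, this is the claim. Otherwise let $\tau\in(0,\infty]$ be the first
time $t>0$ at which $w(x-\kappa t)=1$. Integrating as in a), we get
$$
w(x)\ge e^{-Ms}w(x-\kappa s)+\int_0^s e^{-Mt}g(x-\kappa t)\,dt
\qquad\text{for }0<s<\tau .
$$
Let $s\to\tau$. If $\tau=\infty$, the claim follows from $w\ge0$. If
$\tau<\infty$, the first term on the right tends to $e^{-M\tau}$, and
$e^{-M\tau}\ge\int_\tau^\infty e^{-Mt}g(x-\kappa t)\,dt$ because $g\le M$. \fdem

\section{Construction of solutions of \eqref{tw}--\eqref{bc} from barriers}
\label{construction}

All the waves in Theorem~\ref{main}, the critical one included, come from the next
statement.

\begin{proposition}\label{key}
Let $c_n\to c\in\R$, and suppose that for each $n$ there is a barrier $w_n$ for
the speed $c_n$. Then there is a travelling wave with speed $c$.
\end{proposition}

We first solve $v=T_{c_n}v$ up to an error $1/n$. The error is uniform in $x$, so
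the approximate solutions may be translated freely before passing to the limit.

\dem{Proof.}

\dem{Step 1. Approximate solutions.}
Fix $n\ge2$ and let $\psi=\frac1n\mathbf 1_{[0,\infty)}$. Since $w_n(+\infty)=1$,
we may translate $w_n$ so that $\psi\le w_n$. Define
$$
z_0=0,\qquad z_{k+1}=\max\{\psi,\,T_{c_n}z_k\}.
$$
By induction and Lemma~\ref{props}(i), each $z_k$ is non-decreasing and
$z_k\le z_{k+1}\le w_n$. By Lemma~\ref{props}(ii), the limit $v_n=\lim_k z_k$
satisfies $v_n=\max\{\psi,T_{c_n}v_n\}$. Therefore
\begin{equation}\label{approx}
T_{c_n}v_n\le v_n\le T_{c_n}v_n+\frac1n .
\end{equation}
Moreover $v_n(-\infty)\le\inf w_n<1$ and $v_n(+\infty)\ge1/n>0$. So
$v_n(-\infty)=0$ and $v_n(+\infty)=1$ by Lemma~\ref{props}(iv). After a
translation, which does not affect \eqref{approx}, we have
\begin{equation}\label{norm}
v_n\le\tfrac12\ \text{ in }(-\infty,0),\qquad
v_n\ge\tfrac12\ \text{ in }(0,\infty).
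\end{equation}

\dem{Step 2. Passage to the limit.}
By Helly's theorem, a subsequence of $(v_n)$ converges pointwise to a
non-decreasing function $v$. Let $h>0$. For large $n$ we have $|c_n-c|\le h^2$,
and then \eqref{approx} and Lemma~\ref{props}(iii) give
$T_{c+h^2}v_n\le v_n\le T_{c-h^2}v_n+1/n$. By Lemma~\ref{props}(ii),
\begin{equation}\label{sandwich}
T_{c+h^2}v\le v\le T_{c-h^2}v .
\end{equation}
Let $u(x)=v(x^+)$ be the right-continuous version of $v$, so that
$G[v](y^+)=G[u](y)$ for all $y$. Evaluate \eqref{sandwich} at $x+h$. The two outer
terms are
$$
\int_0^\infty e^{-Mt}\,G[v]\big(x-ct+h\mp h^2t\big)\,dt .
$$
For each fixed $t$, the quantity $h\mp h^2t$ tends to $0$ from above as
$h\downarrow0$. By dominated convergence both outer terms tend to $T_cu(x)$, while
the middle term tends to $u(x)$. Hence $u=T_cu$.

By \eqref{norm}, $u(-\infty)\le\frac12\le u(+\infty)$, so
Lemma~\ref{props}(iv) gives \eqref{bc}. By Proposition~\ref{reduction}~a), $u$ is
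a travelling wave with speed $c$. \fdem

\section{The minimal speed: proof of Theorems~\ref{main} and \ref{mol}}
\label{speed}

\dem{Proof of Theorem~\ref{main}.}
Let $S$ be the set of speeds of travelling waves. A wave with speed $c$ is a
barrier for every speed $c'\ge c$, by Proposition~\ref{reduction}~a) and
Lemma~\ref{props}(iii). Proposition~\ref{key} therefore shows that $S$ is closed
and, taking constant sequences, that $c\in S$ implies $[c,\infty)\subset S$. With
Proposition~\ref{reduction}~b) it also shows that $\kappa\in S$.

It remains to bound $S$ from below. Let $u$ be a wave with speed $c<0$. Then
$$
0\le|c|\,u'=u-J\star u-f(u)\le1,
$$
so $u$ is Lipschitz with constant $1/|c|$. At a point $x$ where $u(x)=\frac12$ we
obtain
$$
0<f(\tfrac12)\le u(x)-J\star u(x)
\le\int_\R J(y)\min\Big\{1,\frac{|y|}{|c|}\Big\}\,dy .
$$
The last integral tends to $0$ as $c\to-\infty$. Thus $S$ is bounded below, and
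$S=[c^*,\infty)$ with $c^*\le\kappa$. \fdem

\dem{Proof of Corollary~\ref{iff}.}
One implication is Theorem~\ref{main}. Conversely, if some wave exists then, as
just seen, there is one with positive speed. It is of class $C^1$, so it is a
supersolution. \fdem

\dem{Proof of Theorem~\ref{mol}.}
Travelling waves depend only on $f|_{[0,1]}$, so we may take $f=0$ outside
$[0,1]$. Let $\kappa$ be the right-hand side of \eqref{upper}. Then
$(e^{\lambda x},\kappa)$ satisfies \eqref{super}, and Theorem~\ref{main} applies.
\fdem

The arguments of Sections~\ref{fixed}--\ref{speed} remain valid when $J(y)\,dy$ is
replaced by any Borel probability measure, which is the setting of \cite{Y2}.

\section{The sign of the supersolution}\label{sign}

Suppose that $w\in C(\R)$ satisfies \eqref{super}, and that in place of $w\ge0$ we
know only that $w(-\infty)\ge0$.

If $f\ge0$ on $(-\infty,0)$, as is assumed in \cite[Remark 6.2]{CDM}, then $w\ge0$
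follows. Indeed, otherwise $w$ attains a negative minimum $m$ on a compact set.
Since $J$ has positive mass on one of the two half-lines, $J\star\min\{w,1\}>m$ at
the leftmost or at the rightmost point of this set. Near that point \eqref{super}
gives $\kappa w'\ge\delta$ for some $\delta>0$, which is impossible at a minimum.

If $f$ takes negative values on $(-\infty,0)$, the conclusion of
Theorem~\ref{main} can fail.

\begin{proposition}
Let $J(x)=\frac12e^{-|x|}$ and $f(s)=s(1-s)$. There is a smooth bounded function
$w$, with $w(-\infty)=0$ and $w(+\infty)=1$, which satisfies \eqref{super} with
$\kappa=0$. However, there is no travelling wave with speed $0$.
\end{proposition}

\dem{Proof.} Here the inequality in \eqref{super} reads $J\star w\le w^2$. Let
$\phi$ be smooth and non-decreasing, with $\phi=0$ on $(-\infty,0]$ and $\phi=1$
on $[1,\infty)$. Let $\rho$ be a smooth probability density supported in $[-1,0]$,
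and put $w=\phi-e^3\rho$. For $x\ge1$ we have $J\star w\le1=w^2$. For $x\le1$,
$$
J\star\phi(x)\le\tfrac12e^{x},\qquad
J\star\rho(x)\ge\tfrac12e^{-|x|-1}\ge\tfrac12e^{x-3},
$$
so $J\star w\le0\le w^2$.

A wave with speed $0$ would satisfy $u^2=J\star u>0$. Since $u$ is non-decreasing
and $J$ is even, also $J\star u\ge u/2$. Hence $u\ge\frac12$ everywhere, contrary
to \eqref{bc}. \fdem

\end{document}
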